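\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\BS}{{\mathbb S}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\sEnd}{{\mathcal E}nd\,}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}

\title[On locally rigid complete intersections]{On locally rigid complete intersections in rational homogeneous varieties}
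\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bai, Fu and Manivel classified the locally rigid complete intersections $X=\cap_i D_i$ of ample divisors in $G/P$ under two assumptions: $G$ is simple, and $K_{G/P}^*(-\sum_i D_i)$ is ample. We give a necessary and sufficient condition for local rigidity which needs neither. For simple $G$, no new variety occurs. For non-simple $G$, apart from scrolls over $\BP^1$, local rigidity amounts to an open orbit condition and two explicit vanishing conditions. We solve the open orbit condition in a range which includes the Fano case, and thus classify all locally rigid Fano complete intersections of ample divisors in rational homogeneous varieties.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$, and $\BP(S)$ is the space of rank one quotients of $S$. A projective manifold $X$ is {\em locally rigid} if all its sufficiently small deformations are isomorphic to it. This holds when $H^1(X,T_X)=0$, for instance for rational homogeneous varieties \cite{B}, but the converse fails in general \cite{BP}. The only locally rigid curve is $\BP^1$, so we consider dimensions at least two.

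Let $Y=G/P$ with $G$ semisimple and simply connected. By \cite{D} we may assume that the Lie algebra of $G$ is $\fg=H^0(Y,T_Y)$. Let $E=L_1\oplus\cdots\oplus L_r$ be a sum of $r\geq 1$ ample line bundles, and let $X$ be the zero scheme of $s\in H^0(Y,E)$, assumed smooth of codimension $r$. Extending a result of Fu and Hwang \cite{FH}, Bai, Fu and Manivel proved the following (\cite{BFM}, Theorem 1.1). {\em If $G$ is simple and $K_Y^*\otimes\det E^*$ is ample, then $X$ is locally rigid exactly when it is isomorphic to a projective space, to a quadric, or to a general linear section}
\begin{itemize}
\item {\em of codimension $1$ in $\Gr(2,k)$, $\Gr(3,6)$, $\Gr(3,7)$, $\Gr(3,8)$, $\BS_5$, $\BS_6$, $\BS_7$, $\Gr_\omega(2,6)$, $\Lag(3,6)$, $F_4/P_4$, $E_6/P_1$, $E_7/P_7$ or $\BP(T_{\BP^2})$;}
\item {\em of codimension $2$ in $\Gr(2,2k+1)$, of codimension $2$ or $3$ in $\BS_5$, or of codimension $3$ or $4$ in $\Gr(2,5)$.}
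\end{itemize}
Here $\BS_k$ is the spinor variety of type $D_k$, while $\Gr_\omega$ and $\Lag$ are symplectic and Lagrangian Grassmannians. We write $\Q^k$ for the $k$-dimensional quadric. Later work concerns the automorphisms of hyperplane sections \cite{BM}, the global rigidity of some of them \cite{CFL}, and zero loci of spinor bundles \cite{FM}. In all these papers $G$ is simple.

Our main theorem removes both assumptions of \cite{BFM}. The group $\Gamma=\Aut(E)\rtimes G$ acts on $H^0(Y,E)$, and we call $(Y,E)$ {\em prehomogeneous} if there is an open orbit. A vector bundle on $\BP^1$ is {\em balanced} if the degrees of its summands differ by at most one.

\begin{theorem}\label{t.main}
Let $X\subset Y=G/P$ be a smooth complete intersection of ample divisors with $\dim X\geq 2$. Then $X$ is locally rigid if and only if $H^1(X,T_X)=0$, and this holds if and only if we are in one of the following cases:
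\begin{itemize}
\item[(i)] $G$ is simple, $K_Y^*\otimes\det E^*$ is ample, and $X$ is in the list above;

\item[(ii)] $Y=\BP^{N-1}\times\BP^1$, $E=\sO(1)\boxtimes F$, and $X=\BP(S)$ for a balanced bundle $S$ on $\BP^1$ (for any $F$, this holds when $s$ is general);

\item[(iii)] $Y=\BP^{N-1}\times B$ with $N>r$ and $\dim B\geq 2$, $E=\sO(1)\boxtimes F$, the $\Gamma$-orbit of $s$ is open, and
$$H^1(B,\sEnd F)=H^2(B,F^*)=0.$$
\end{itemize}
\end{theorem}

Thus for simple $G$ the ampleness assumption of \cite{BFM} is a consequence of local rigidity. The vanishing conditions in (iii) involve only line bundles, so Bott's theorem decides them. Neither can be omitted (Remark \ref{r.examples}).

To decide whether there is an open orbit we use the castling transforms of Sato and Kimura \cite{SK}. Call $E$ {\em unmixed} if the $L_j$ are all isomorphic, and {\em mixed} otherwise. Call a factor of $Y$ {\em linear} if it is a projective space on which every $L_j$ has degree one. Write $Y=Z\times\BP^{n_1-1}\times\cdots\times\BP^{n_p-1}$, where $Z$ (possibly a point) is the product of the non-linear factors. The {\em format} of $(Y,E)$ is
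$$
\begin{array}{ll}
(Z,A;n_1,\dots,n_p) & \text{if } E=A\boxtimes\sO(1,\dots,1) \text{ is mixed},\\
(Z,A;n_1,\dots,n_p,r) & \text{if } E=A^{\oplus r}\boxtimes\sO(1,\dots,1) \text{ is unmixed}.
\end{array}
$$
The integers are the {\em entries} of the format. Their order is irrelevant, and entries equal to $1$ may be added or deleted. Let $n$ be the largest entry, and let $D$ be the product of $h^0(Z,A)$ and of all the entries. The format is {\em saturated} if $D\leq n^2$ and {\em reduced} if $D\geq 2n^2$. If it is neither, a {\em castling step} replaces $n$ by the smaller positive integer $D/n-n$. After finitely many steps we reach a saturated or reduced format, which we call {\em terminal}.

\begin{theorem}\label{t.orbit}
If the terminal format of $(Y,E)$ is saturated, then $(Y,E)$ is prehomogeneous. Assume that it is reduced.
\begin{itemize}
\item[(a)] If $E$ is unmixed, then $(Y,E)$ is prehomogeneous if and only if the terminal format is in Table 1.

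\item[(b)] If $E$ is mixed and $r\leq\dim Z$, then $(Y,E)$ is prehomogeneous if and only if the terminal format is $(\BP^k,A;1)$, where either $A=\sO(1)^{\oplus r-1}\oplus\sO(2)$, or the number of castling steps is even and $A$ is one of
$$\sO(1)^{\oplus k-1}\oplus\sO(3),\qquad \sO(1)^{\oplus k-2}\oplus\sO(2)^{\oplus 2}.$$

\item[(c)] If $E$ is mixed of any rank and $(Y,E)$ is prehomogeneous, then the product of the terminal entries is at most
$$2\,\big(h^0(T_Z)+\dim\End A\big)/\big(h^0(A)-2\big).$$
\end{itemize}
\end{theorem}

\[
\begin{array}{|l|c|l|}
\hline
Z & A & \text{entries}\\
\hline
\text{point} & \sO & (2,2,2),\ (2,3,3)\\
\BP^1 & \sO(3) & (1)\\
\BP^k & \sO(2) & (1);\ \text{also } (2) \text{ if } k=2\\
\Q^k,\ k\geq 3 & \sO(1) & (n) \text{ with } 2n\leq k+2\\
\Gr(2,5) & \sO(1) & (1),\ (2),\ (3),\ (4)\\
\Gr(2,k),\ k\geq 6 & \sO(1) & (1);\ \text{also } (2) \text{ if } k=6 \text{ or } k \text{ is odd}\\
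\BS_5 & \sO(1) & (1),\ (2),\ (3)\\
E_6/P_1 & \sO(1) & (1),\ (2)\\
\Gr(3,6),\ \Gr(3,7),\ \Gr(3,8) & \sO(1) & (1)\\
\Lag(3,6),\ \BS_6,\ \BS_7,\ E_7/P_7 & \sO(1) & (1)\\
\hline
\end{array}
\]
\begin{center}
Table 1: the reduced formats of Sato and Kimura
\end{center}
\medskip

The first assertion and part (a) only restate results of \cite{SK}; see also \cite{Ve} when $Z$ is a point. It was suggested at the end of Section 2 of \cite{BFM} that \cite{SK} should be used for semisimple groups. The new part is the mixed case, where the representation is reducible and $\Gamma$ need not be reductive. This is why a parity appears. For example, a general intersection of two divisors of degrees $(1,1,1)$ and $(3,1,1)$ in $\BP^2\times\BP^{11}\times\BP^{154}$ is locally rigid.

Together, the two theorems settle the Fano case completely. We assume only that $X$ is Fano, which is weaker than the ampleness of $K_Y^*\otimes\det E^*$.

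\begin{theorem}\label{t.Fano}
Assume that $G$ is not simple and that $X$ is Fano of dimension $n\geq 2$. Then $X$ is locally rigid if and only if one of the following holds:
\begin{itemize}
\item[(1)] $(Y,E)$ is as in Theorem \ref{t.main}(ii), and $X$ is $\BP^{n-1}\times\BP^1$ or the blowup of $\BP^n$ along a linear $\BP^{n-2}$;

\item[(2)] $K_Y^*\otimes\det E^*$ is ample, $s$ is general, and the terminal format is saturated, or is in Table 1, or is $(\BP^k,\sO(1)^{\oplus r-1}\oplus\sO(2);1)$.
\end{itemize}
\end{theorem}

Here ``general'' means that $s$ lies in the open orbit. Two examples are a general divisor of degree $(1,1)$ in $\Gr(3,8)\times\BP^{54}$, and a general intersection of divisors of degrees $(1,1)$ and $(2,1)$ in $\BP^3\times\BP^{12}$.

For mixed $E$ with $r>\dim Z$ we do not turn the criterion of Theorem \ref{t.main}(iii) into a list. By Theorem \ref{t.orbit}(c), finitely many reduced formats remain to be tested for each $(Z,A)$. A complete list would have to account for all exceptional bundles on $\BP^2$ (Remark \ref{r.Markov}).

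\section{Reduction to a dimension count}

Write $Y=Y_1\times\cdots\times Y_m$ according to the simple factors of $G$. A quadric factor is always understood to have dimension at least $3$. On any rational homogeneous variety $B$ we denote by $L_0$ the minimal ample line bundle, and we put $v(B)=h^0(B,L_0)$ and $g(B)=h^0(B,T_B)$. Then $v$ is multiplicative and $g$ is additive on products, and
$$\dim B\leq v(B)-1,\qquad g(B)\leq v(B)^2-1.$$
We abbreviate $v=v(Y)$ and $g=g(Y)$. Nef line bundles on $Y$ are globally generated and ample ones are very ample. Neither they nor $T_Y$ have higher cohomology \cite{B}. The Koszul complex of $s$ gives, for every vector bundle $V$ on $Y$,
\begin{equation}\label{e.Koszul}
h^q(Y,V\otimes I_X)\leq\sum_{j=1}^r h^{q+j-1}(Y,V\otimes\wedge^jE^*).
\end{equation}

As in \cite{BFM}, we rely on Theorem B of \cite{MS}. We need the following part of it.

\begin{theorem}\label{t.MS}
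Let $L$ be an ample line bundle on a rational homogeneous variety $B$.
\begin{itemize}
\item[(1)] Assume that $B$ has Picard number one and index $\iota$, and that $L=\sO(d)$ with $2\leq d<\iota$. Then $H^0(T_B\otimes L^*)=0$, and $H^1(T_B\otimes L^*)=0$ unless $B$ is a quadric and $d=2$.
\item[(2)] Assume that $B$ has Picard number at least two and $\dim B\geq 3$. Then $H^1(T_B\otimes L^*)=0$, unless $B=\BP(T_{\BP^k})$, or $B=\BP^k\times\BP^1$ and $L$ has degree one on $\BP^k$.
\end{itemize}
\end{theorem}

By the theorem of Fischer and Grauert \cite{FG}, a deformation of a locally rigid $X$ over a smooth base is trivial near the base point. In particular its Kodaira--Spencer map vanishes. If $H^2(T_X)=0$, deformations are unobstructed, so local rigidity is then equivalent to $H^1(T_X)=0$.

The next lemma replaces the Fano assumption. The monodromy argument is classical; compare Proposition 6.1 of \cite{L} on projectively equivalent hyperplane sections.

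\begin{lemma}\label{l.Hodge}
If $X$ is locally rigid of dimension $n\geq 2$, then $K_Y\otimes\det E$ is not nef.
\end{lemma}

\begin{proof}
After moving $s=(s_1,\dots,s_r)$ slightly, we may assume that $X'=\{s_1=\cdots=s_{r-1}=0\}$ is smooth of dimension $n+1$. Let $U\subset H^0(Y,L_r)$ be the connected open set of sections which cut a smooth divisor on $X'$. The family over $U$ is trivial near $s_r$. Hence the Gauss--Manin connection preserves the Hodge subbundle of type $(n,0)$ near $s_r$, and therefore on all of $U$. So $H^{n,0}(X)$ is stable under monodromy.

By the Lefschetz theorem $H^{n,0}(X')=H^{n,0}(Y)=0$. Thus $H^{n,0}(X)$ lies in the vanishing cohomology, which is spanned by the vanishing cycles of a Lefschetz pencil (\cite{Vo}, Chapters 2 and 3). Suppose $0\neq\omega\in H^{n,0}(X)$. Since $\langle\omega,\bar\omega\rangle\neq 0$, some vanishing cycle $\gamma$ satisfies $\langle\omega,\gamma\rangle\neq 0$. The Picard--Lefschetz formula gives $\gamma\in H^{n,0}(X)$, which is impossible for a non-zero real class. Hence $H^0(K_X)=0$, and $K_Y\otimes\det E$ is not globally generated.
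\end{proof}

\begin{proposition}\label{p.star}
Assume that $Y$ has Picard number at least two and that $X$ is locally rigid with $\dim X\geq 2$. Then
\begin{equation}\label{e.star}
H^0(Y,E)=\fg\cdot s+H^0(Y,E\otimes I_X),
\end{equation}
except possibly in the following cases: $Y=\BP(T_{\BP^k})$; $Y=\BP^k\times\BP^1$ and some $L_j$ has degree one on $\BP^k$; $Y=\Q^k\times\BP^1$ with $k\geq 3$ and $r\geq 2$.
\end{proposition}

\begin{proof}
The Kodaira--Spencer map $H^0(Y,E)\to H^0(E|_X)\to H^1(T_X)$ vanishes. By the normal sequence, it suffices to show that $\fg\to H^0(T_Y|_X)$ is onto. Put $L_J=\bigotimes_{j\in J}L_j$. By \eqref{e.Koszul} we need $H^{|J|}(T_Y\otimes L_J^*)=0$ for all non-empty $J\subset\{1,\dots,r\}$. For $|J|=1$ this is Theorem \ref{t.MS}(2). Let $|J|\geq 2$.

By Lemma \ref{l.Hodge}, some fundamental weight $\lambda$ has a negative coefficient in $K_Y\otimes\det E$. Let $\pi:Y\to Y'$ be the projection which forgets the corresponding marked node. Its fiber $\Phi$ has Picard number one, and its index $\iota$ is larger than the degree of $\det E$ on $\Phi$. So the degree $d$ of $L_J$ on $\Phi$ satisfies $2\leq d<\iota$. The bundle $\sO_\Phi(-d)$ is acyclic, hence so is $\pi^*T_{Y'}\otimes L_J^*$, and we may replace $T_Y$ by the relative tangent bundle $T_\pi$. By Akizuki--Nakano vanishing, $H^q(T_\Phi(-d))=0$ for $q\geq 2$. By Theorem \ref{t.MS}(1) we are done, unless $\Phi=\Q^k$ and $J=\{i,j\}$, with $L_i$ and $L_j$ of degree one on $\Phi$.

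In that case put $\sV_i=\pi_*L_i$ and $\sV_j=\pi_*L_j$. Then $Y$ is a smooth quadric bundle in $\BP(\sV_i)=\BP(\sV_j)$, with normal bundle $L_J\otimes\pi^*M$ for a line bundle $M$ on $Y'$. The bundle $T_{\BP^{k+1}}(-2)|_{\Q^k}$ has no cohomology in degrees $0$ and $1$, so the relative normal sequence gives $R^1\pi_*(T_\pi\otimes L_J^*)=M$. Therefore
$$H^2(Y,T_Y\otimes L_J^*)=H^1(Y',M).$$
The equation of $Y$ is a non-degenerate form on each fiber, and gives $\sV_i^*\simeq\sV_j\otimes M$. Hence $(M^*)^{\otimes k+2}\simeq\det\sV_i\otimes\det\sV_j$. Both $\sV_i$ and $\sV_j$ are twists by ample line bundles of the direct image of the line bundle of weight $\lambda$, and this direct image is globally generated. So $M^*$ is ample, and $H^1(Y',M)=0$ unless $Y'=\BP^1$. In the latter case $Y=\Q^k\times\BP^1$.
\end{proof}

Equality \eqref{e.star} also holds whenever the orbit of $s$ is open, since $\End(E)\cdot s\subset H^0(E\otimes I_X)$. For this reason we allow $\dim X\leq 1$ in the next statement.

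\begin{lemma}\label{l.count}
Assume $r\leq\dim Y$ and \eqref{e.star}. Let $a$ be the number of $j$ with $L_j\simeq L_0$.
\begin{itemize}
\item[(1)] We have $g\geq r(v-a)$.
\item[(2)] Suppose that $Y=Y_1\times B$, where $Y_1$ has Picard number one and $\dim B\neq 1$, and that some $L_j$ has degree at least two on $Y_1$. Put $N=v(Y_1)$ and $q=h^0(Y_1,\sO(2))$. Then
$$g\geq(r-1)(v-N-r+1)+q\,v(B)-1.$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $h(L)$ be the rank of $H^0(Y,L)\to H^0(X,L|_X)$. By \eqref{e.star}, $g\geq\sum_jh(L_j)$. If $L'\otimes L^*$ is nef, multiplication by a general section shows that $h(L')\geq h(L)$. By \eqref{e.Koszul} and Kodaira vanishing, $h(L_0)\geq v-a$. This proves (1).

For (2), let $M=\sO(2)\boxtimes L_0$, and let $b$ be the number of $j$ with $L_j\simeq M$. For $|J|\geq 2$ the bundle $L_J\otimes M^*$ is ample, or else $|J|=2$ and it is the pullback of an ample bundle on $B$. In both cases $H^{|J|-1}(M\otimes L_J^*)=0$. As $a\leq r-1$ and $a+b\leq r$, inequality \eqref{e.Koszul} gives
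$$h(M)\geq q\,v(B)-aN-b\geq q\,v(B)-(r-1)N-1.$$
One of the $h(L_j)$ is at least $h(M)$, and the others are at least $v-r+1$.
\end{proof}

\`Ela\v{s}vili \cite{E} listed the irreducible representations of a simple group whose dimension is less than that of the group; see also Table 1 of \cite{BFM}. We use the following consequence.

\begin{lemma}\label{l.E}
Assume that $G$ is simple and that $Y$ is neither a projective space nor a quadric. Then $v\geq 5$ and $g\leq 3(v-1)$. If $g>v$, then $Y$ has Picard number one, $v\geq 10$ and $6\leq\dim Y\leq v-3$.
\end{lemma}

\begin{proof}
The varieties with $v\leq 4$ are $\BP^1,\BP^2,\BP^3$ and $\BP^1\times\BP^1$. If $g>v$, then $Y$ is one of $\Gr(2,k)$ with $k\geq 5$, $\Gr_\omega(2,2k)$ with $k\geq 3$, $\Gr(3,6)$, $\Gr(3,7)$, $\Gr(3,8)$, $\Lag(3,6)$, $\BS_5$, $\BS_6$, $\BS_7$, $F_4/P_4$, $E_6/P_1$, $E_7/P_7$. The pair $(g,v)$ is respectively $(k^2-1,\binom k2)$, $(2k^2+k,2k^2-k-1)$, $(35,20)$, $(48,35)$, $(63,56)$, $(21,14)$, $(45,16)$, $(66,32)$, $(91,64)$, $(52,26)$, $(78,27)$, $(133,56)$.
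\end{proof}

\section{Rigidity of complete intersections in products}

The aim of this section is to produce a linear factor when $m\geq 2$. To a format $(Z,A;n_1,\dots,n_p)$ with $Z=G_Z/P_Z$ we attach the representation
$$H^0(Z,A)\otimes\C^{n_1}\otimes\cdots\otimes\C^{n_p}\quad\text{of}\quad(\Aut(A)\rtimes G_Z)\times\textstyle\prod_i\GL_{n_i}.$$
For the format of $(Y,E)$ this space is $H^0(Y,E)$, and the orbits are those of $\Gamma$. We recall the following from Sections 2 and 7 of \cite{SK}.

\begin{theorem}\label{t.SK}
Let $W$ be a representation of dimension $w$ of a connected linear algebraic group $H$.
\begin{itemize}
\item[(1)] If $n\geq w$, then $H\times\GL_n$ has an open orbit in $W\otimes\C^n$. If $0<n<w$, it has one if and only if $H\times\GL_{w-n}$ has one in $W^*\otimes\C^{w-n}$.
\item[(2)] If $H$ is reductive, then $W$ has an open orbit if and only if $W^*$ has one.
\item[(3)] The representation attached to a reduced format in which $A$ is a line bundle has an open orbit if and only if the format is in Table 1.
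\end{itemize}
\end{theorem}

The items of \cite{SK} involving $G_2$, the standard representation of a symplectic group, or the spin representation of an odd spin group are absent from Table 1 because of our normalization $\fg=H^0(T_Y)$. The format $(2,2,2)$ appears there as ${\rm SO}_4\times\GL_2$.

\begin{lemma}\label{l.End}
Let $F=F_1\oplus\cdots\oplus F_r$ be a sum of ample line bundles on a rational homogeneous variety $B$. Put $u=v(B)$, $w=h^0(F)$ and $e=\dim\End F$, and let $t$ be the largest value of $v$ on the irreducible factors of $B$.
\begin{itemize}
\item[(1)] We have $t\leq u$ and $g(B)\leq tu-1$.
\item[(2)] If $L\not\simeq L_0$ is ample on $B$, then $h^0(L)\geq u+\dim B$.
\item[(3)] We have $e\leq r(w-r(u-1))$, with strict inequality if $F$ is mixed.
\end{itemize}
\end{lemma}

\begin{proof}
If $u_i\geq 2$ are the values of $v$ on the factors, then $g(B)<\sum u_i^2\leq t\sum u_i\leq tu$. This gives (1). For (2), restrict the sections of the very ample bundle $L$ to a divisor in $|L\otimes L_0^*|$. The kernel has dimension $u$ and the image has dimension at least $\dim B$.

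Multiplication of sections has no zero divisors, so Hopf's lemma on bilinear maps gives $h^0(F_j)\geq h^0(F_j\otimes L_0^*)+u-1$. Hence
$$h^0(F_j\otimes F_i^*)\leq h^0(F_j\otimes L_0^*)\leq h^0(F_j)-(u-1).$$
The first inequality is strict when $i=j$ and $F_j\not\simeq L_0$. Summing over $i$ and $j$ gives (3).
\end{proof}

\begin{lemma}\label{l.half}
With the same notation, let $Y=\BP^{N-1}\times B$ and $E=\sO(1)\boxtimes F$. Assume that $F$ is mixed, $\dim B\geq 2$, $N\geq t$ and $N>r$. If $h^0(Y,E)\leq\dim\Gamma$, then $w<2N$.
\end{lemma}

\begin{proof}
The assumption reads $N(w-N)\leq g(B)+e-1$. Suppose $w\geq 2N$ and put $x=\max(t,r+1)\leq N$. By Lemma \ref{l.End},
$$x(w-x)\leq N(w-N)\leq xu+rw-r^2(u-1)-3.$$
Using $w\geq ru+2$ and $x-r\geq 1$, we get
$$(r-1)xu-x^2-r^2+5\leq 0.$$
Note that $r\geq 2$ and $u\geq 3$. If $x=t\leq u$, the left side is at least $(r-2)(x^2-r-2)+1>0$. If $x=r+1$, it is at least $(r-1)^2>0$. Both are contradictions.
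\end{proof}

The products left out by Proposition \ref{p.star} are handled by looking at singular fibers. We say that $(Y,E)$ {\em has no moduli} if either $r\leq\dim Y-2$ and some $X$ is locally rigid, or $r\leq\dim Y$ and $(Y,E)$ is prehomogeneous.

\begin{lemma}\label{l.disc}
Let $Y=Y_1\times\BP^1$, where $Y_1$ is a projective space or a quadric, and let $r\geq 2$. If $(Y,E)$ has no moduli, then $Y_1$ is a linear factor, possibly after exchanging the factors when $Y_1=\BP^1$.
\end{lemma}

\begin{proof}
Write $L_j=\sO(d_j,a_j)$ and suppose that $Y_1$ is not linear. Let $\sD\subset\bigoplus_jH^0(Y_1,\sO(d_j))$ be the set of $f=(f_1,\dots,f_r)$ which have a common zero at which the $df_j$ are linearly dependent. It is closed. It is also irreducible: the triples formed by $f$, such a zero, and a relation up to scalars form a vector bundle over a projective bundle over $Y_1$.

Fix $j$ and general $f_i$ for $i\neq j$, with zero locus $C_j$. If $r=\dim Y_1+1$, then $C_j$ is finite, and the corresponding slice of $\sD$ is a union of $\deg Y_1\prod_{i\neq j}d_i$ hyperplanes. If $r\leq\dim Y_1$, the slice is a cone over the dual variety of $C_j$, embedded by $\sO(d_j)$ in its linear span. This dual variety is a hypersurface. Otherwise some hyperplane would be tangent to $C_j$ along a line. But there are no lines if $d_j\geq 2$, and if $d_j=1$ then $C_j$ is a non-linear complete intersection, whose conormal bundle twisted by $\sO(1)$ is a sum of negative line bundles. By biduality the dual variety has degree at least two.

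Thus $\sD$ is a hypersurface. Its irreducible equation $\Delta$ is homogeneous of some degree $\delta_j\geq 1$ in each $f_j$. At least one $\delta_j$ is $\geq 2$, and all are if $r\leq\dim Y_1$. Substituting $s$ in $\Delta$ gives a binary form $\Delta(s)$ of degree $\delta=\sum a_j\delta_j$, whose roots are the critical values of $X\to\BP^1$. Evaluation of sections at any point of $\BP^1$ is surjective, so for general $s$ these roots are simple, by generic smoothness.

We claim that all the forms $\Delta(s)$ lie in the closure of the $\GL_2$-orbit of a form with simple roots. This is clear if $(Y,E)$ is prehomogeneous. If $X$ is locally rigid of dimension at least two, the family is trivial near $s$, and a trivialization preserves $\sO_X(0,1)$ because $H^1(\sO_X)=0$. The map $X\to\BP^1$ has connected fibers, so it is given by the complete linear system of this bundle. Hence its set of critical values is constant up to ${\rm PGL}_2$ on an analytic open set of sections. Such a set is Zariski dense, and the claim follows.

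A divergent sequence in ${\rm PGL}_2$ has a subsequence which converges to a constant map outside one point. So a non-zero form in our orbit closure either has simple roots or has a root of multiplicity at least $\delta-1$. Now take $s_j=p_jf_j$, with $f$ general and $p_j$ general binary forms of degree $a_j$. Then $\Delta(s)=\Delta(f)\prod p_j^{\delta_j}$ is non-zero and has a multiple root. Hence $\delta_j\geq\delta-1$ for some $j$. This forces $r=2$, $a_1=a_2=1$ and $\min(\delta_1,\delta_2)=1$. Then $r>\dim Y_1$, so $Y_1=\BP^1$, and the other factor is linear.
\end{proof}

\begin{proposition}\label{p.product}
Assume that $m\geq 2$ and that $(Y,E)$ has no moduli. Then $Y$ has a linear factor. Choose one of maximal dimension and write $Y=\BP^{N-1}\times B$ and $E=\sO(1)\boxtimes F$. If $\dim B\geq 2$, then:
\begin{itemize}
\item[(1)] $r<N$ and $(Y,E)$ is prehomogeneous;
\item[(2)] if $r\geq 2$, then $h^0(F)<2N$ or $(Y,E)=(\BP^2\times\BP^2,\sO(1,1)^{\oplus 2})$.
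\end{itemize}
\end{proposition}

\begin{proof}
First let $r=1$. There is nothing to prove if $Y=\BP^k\times\BP^1$ with $\BP^k$ linear. Otherwise \eqref{e.star} holds, and it says that the orbit of $s$ is open. If there were no linear factor, the format $(Y,L_1;1)$ would be reduced. This is impossible, since no $Z$ in Table 1 is a product.

Now let $r\geq 2$. Order the factors so that $N:=v(Y_1)$ is maximal, write $Y=Y_1\times B$, and put $u=v(B)$. We will show that $Y_1$ is linear. By Lemma \ref{l.disc} we may exclude the case where $B=\BP^1$ and $Y_1$ is a projective space or a quadric. Then \eqref{e.star} holds. We have $2\leq r\leq N+u-2\leq v-2$, so Lemmas \ref{l.count}(1) and \ref{l.End}(1) give
\begin{equation}\label{e.basic}
2(Nu-2)\leq r(Nu-r)\leq g(Y_1)+g(B),\qquad g(B)\leq Nu-1.
\end{equation}

{\em Step 1: $Y_1$ is a projective space or a quadric.} Otherwise $N\geq 5$ and $g(Y_1)\leq 3N-3$ by Lemma \ref{l.E}. Then \eqref{e.basic} gives $u\leq 3$. For $u=2$ it reads $4N-4\leq 3N$, and for $u=3$ it reads $6N-4\leq 3N+5$. Both are false. In particular $B\neq\BP^1$ from now on, so $u\geq 3$ and $\dim B\geq 2$.

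{\em Step 2: $r<N$.} Otherwise $N\leq r\leq N+u-2\leq Nu-N$, and \eqref{e.basic} gives $N(Nu-N)\leq N^2+Nu-2$. This means $N(u-2)\leq 2$. So $N=2$ and $B=\BP^2$, contrary to the maximality of $N$.

{\em Step 3: every $L_j$ has degree one on $Y_1$.} Otherwise we apply Lemma \ref{l.count}(2). As $1\leq r-1\leq v-N-1$, we have $(r-1)(v-N-r+1)\geq v-N-1$. Together with $g(B)\leq v-1$, this yields
$$3\,h^0(Y_1,\sO(2))\leq g(Y_1)+N+1.$$
Put $c=\binom{N+1}2\geq 3$. The inequality reads $3c\leq 2c$ for a projective space and $3(c-1)\leq c+1$ for a quadric. Both are false.

Thus $E=\sO(1)\boxtimes F$. We use the notation $w,e$ of Lemma \ref{l.End}.

{\em Step 4: the orbit of $s$ is open.} Suppose first that $Y_1$ is a quadric. Then $N\geq 5$, and \eqref{e.basic} gives $Nu\leq\binom N2+3$. Hence $N\geq 6$ and $u\leq N/2$. It follows that $2Nr<r(Nu-r)\leq\binom N2+u^2<N^2$, so $r<N/2$. Therefore, for both types of $Y_1$, the number $r-1$ is less than the index of $Y_1$. So $E\otimes\wedge^jE^*$ is acyclic for $2\leq j\leq r$, and the Koszul complex gives $H^0(E\otimes I_X)=\End(E)\cdot s$. By \eqref{e.star} the orbit is open.

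{\em Step 5: $Y_1$ is not a quadric.} Otherwise, let $\kappa$ be the codimension of a general ${\rm SO}_N$-orbit in $\C^N\otimes H^0(F)$. By Step 4 and Lemma \ref{l.End},
$$\kappa\leq g(B)+e<u^2+rw-2r^2.$$
If $w\leq N$, the Gram matrix is a dominant invariant map to $\Sym^2H^0(F)$, so $\kappa>w^2/2$. This is impossible, as $u^2\leq w^2/4$ and $rw-2r^2\leq w^2/8$. If $w>N$, then $\kappa>Nw-N^2/2$, so
$$u^2>(N-r)w-N^2/2+2r^2>N^2/2-Nr+2r^2\geq 3N^2/8.$$
This contradicts $u\leq N/2$.

So $Y_1=\BP^{N-1}$ is linear and (1) holds. For mixed $E$, assertion (2) is Lemma \ref{l.half}. If $E$ is unmixed and $w\geq 2N$, the format is reduced and has two entries $N>r\geq 2$. The only such format in Table 1 is $(2,3,3)$.
\end{proof}

\section{Rigidity of complete intersections in $G/P$}

\subsection{Varieties with a linear factor}
Let $Y=\BP^{N-1}\times B$ and $E=\sO(1)\boxtimes F$. We may view $s$ as a map $\sO_B^N\to F$. Then $X=\BP(S)$, where $S$ is the cokernel of the transposed map $F^*\to\sO_B^N$.

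\begin{proposition}\label{p.scroll}
Let $B=\BP^1$ and $\dim X\geq 2$. Then $S$ is a vector bundle, and $X$ is locally rigid if and only if $H^1(T_X)=0$, if and only if $S$ is balanced. This holds for general $s$.
\end{proposition}

\begin{proof}
The manifold $X$ is connected, hence irreducible, so $S$ has constant rank $N-r$. Since $S$ splits, vector fields on $\BP^1$ lift to $X$. The relative tangent sequence then gives $H^1(T_X)=\Ext^1(S,S)$ and $H^2(T_X)=0$. This proves the equivalences.

Write $F=\bigoplus\sO(a_j)$ with $a_1\leq\cdots\leq a_r$. By induction, the cokernel $S'$ defined by $r-1$ general equations $s_1,\dots,s_{r-1}$ is balanced. When $s_r$ varies, the Kodaira--Spencer map of the family $S=S'/\sO(-a_r)$ is the composition
$$H^0(\sO(a_r))^N\to H^0(S'(a_r))\to H^0(S(a_r))\to\Ext^1(S,S).$$
The three cokernels inject into $\bigoplus_{j<r}H^1(\sO(a_r-a_j))$, $H^1(\sO)$ and $\Ext^1(S',S)$. These groups vanish, the last being a quotient of $\Ext^1(S',S')$. So the family is complete, and its general member is balanced.
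\end{proof}

\begin{proposition}\label{p.linear}
Let $\dim B\geq 2$ and $r<N$. The following are equivalent:
\begin{itemize}
\item[(a)] $X$ is locally rigid;
\item[(b)] $H^1(X,T_X)=0$;
\item[(c)] the orbit of $s$ is open and $H^1(B,\sEnd F)=H^2(B,F^*)=0$.
\end{itemize}
\end{proposition}

\begin{proof}
On $\BP^{N-1}$ the bundles $\sO(-j)$ and $T(-j)$ with $1\leq j<N$ are acyclic, except that $H^0(T(-1))=\C^N$. By the K\"unneth formula, only the term $E^*$ of the Koszul resolution of $I_X$ contributes to the following groups:
$$H^q(E\otimes I_X)=H^q(B,\sEnd F),\qquad H^q(T_Y\otimes I_X)=\C^N\otimes H^q(B,F^*).$$
The first identification is multiplication by $s$. We obtain $H^0(T_Y|_X)=\fg$, an exact sequence
\begin{equation}\label{e.normal}
0\to H^0(Y,E)/\End(E)\cdot s\to H^0(E|_X)\stackrel{\partial}{\to}H^1(B,\sEnd F)\to 0,
\end{equation}
and, for $q\geq 1$,
$$H^q(T_Y|_X)=\C^N\otimes H^{q+1}(B,F^*),\qquad H^q(E|_X)=H^{q+1}(B,\sEnd F).$$
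The normal sequence now shows that (c) implies (b), and (b) implies (a).

Assume (a). The image of $H^0(Y,E)$ in $H^0(E|_X)$ is killed by the Kodaira--Spencer map, so it equals the image of $\fg$. By \eqref{e.normal}, the orbit of $s$ is open.

Suppose that $0\neq\eta\in H^1(B,F_i\otimes F_j^*)$, where necessarily $i\neq j$. The extensions of $F_j$ by $F_i$ with classes $\tau\eta$, for $\tau\in\C$, define a deformation $E_\tau$ of $E$. As $H^1(Y,E)=0$, the section $s$ extends to sections $s_\tau$ for small $\tau$, and their zero loci deform $X$. To first order, $s_\tau$ is given on the open sets $U$ of a cover by $s+\tau\sigma_U$, where $\sigma_U-\sigma_{U'}$ is a cocycle representing $\pm\eta\cdot s$. Hence the normal field $\nu=(\sigma_U|_X)$ satisfies $\partial\nu=\pm\eta\neq 0$. It is not in the image of $\fg$, so its class in $H^1(T_X)$ is non-zero. This contradicts (a).

Finally suppose that $H^2(B,F^*)\neq 0$. By Kodaira vanishing $B$ is a surface, so $H^2(T_Y|_X)=0$. The Euler sequence of $\BP^{N-1}$ gives maps $\sO_X(1)^N\to T_Y|_X\to E|_X$, whose composition is induced by $s:\sO_B^N\to F$. On $H^1$, the Koszul complex identifies this composition with
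$$H^2(B,\sO_B^N\otimes F^*)\to H^2(B,F\otimes F^*).$$
This map is onto, because $s:\sO_B^N\to F$ is generically onto and $B$ is a surface. Hence $H^1(T_Y|_X)\to H^1(E|_X)$ is onto and $H^2(T_X)=0$. By Serre duality $h^2(F_i\otimes F_j^*)\leq h^2(F_j^*)$, so
$$h^1(E|_X)\leq r\,h^2(F^*)<N\,h^2(F^*)=h^1(T_Y|_X).$$
Thus $H^1(T_X)\neq 0$ while deformations are unobstructed, again contradicting (a).
\end{proof}

\begin{remark}\label{r.examples}
The universal plane cubic in $\BP^9\times\BP^2$ has a saturated format and its equation has an open orbit. It is not locally rigid, since $H^2(\BP^2,\sO(-3))\neq 0$. For $B=\BP^1\times\BP^1$, $F=\sO(1,1)\oplus\sO(3,1)$ and $N=12$, the format is saturated and $H^2(F^*)=0$, but $H^1(\sEnd F)\neq 0$.
\end{remark}

\subsection{End of the classification}

\begin{proof}[Proof of Theorem \ref{t.main}]
In cases (ii) and (iii) we have $H^1(T_X)=0$ by Propositions \ref{p.scroll} and \ref{p.linear}. In case (i), $X$ is locally rigid by \cite{BFM}. It is Fano, so $H^2(T_X)=0$, and again $H^1(T_X)=0$.

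Conversely let $X$ be locally rigid. If $m\geq 2$, Propositions \ref{p.product}, \ref{p.scroll} and \ref{p.linear} show that we are in case (ii) or (iii). Let $G$ be simple. By \cite{BFM} it suffices to prove that $K_Y^*\otimes\det E^*$ is ample. For Picard number one this is Lemma \ref{l.Hodge}.

If $Y=\BP(T_{\BP^k})$ with $k\geq 2$, then $X$ is a complete intersection of $r+1\geq 2$ ample divisors in $\BP^k\times\BP^k$. For this presentation $N=k+1$ and $h^0(F)\geq 2N$. By Proposition \ref{p.product}(2), $X$ is a divisor of degree $(1,1)$ in $\BP(T_{\BP^2})$, and $K_Y^*\otimes\det E^*=\sO(1,1)$ is ample.

No other $Y$ of Picard number at least two can occur. Indeed \eqref{e.star} holds by Proposition \ref{p.star}. If $r=1$, then $(Y,E)$ is prehomogeneous with reduced format $(Y,L_1;1)$, contrary to Table 1. If $r\geq 2$, Lemma \ref{l.count}(1) gives $g\geq r(v-r)\geq 2(v-2)>v$, contrary to Lemma \ref{l.E}.
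\end{proof}

\section{Prehomogeneous spaces of equations}

\subsection{Equations of different degrees}
A castling step dualizes the representation. So for mixed $E$ we have to study both $H^0(Y,E)$ and its dual.

\begin{proposition}\label{p.even}
Assume that $E$ is mixed, that the format of $(Y,E)$ is reduced and that $r\leq\dim Z$. Then $(Y,E)$ is prehomogeneous if and only if $Y=\BP^k$ and $E$ is one of
$$\sO(1)^{\oplus r-1}\oplus\sO(2),\qquad\sO(1)^{\oplus k-1}\oplus\sO(3),\qquad\sO(1)^{\oplus k-2}\oplus\sO(2)^{\oplus 2}.$$
\end{proposition}

\begin{proof}
Let $(Y,E)$ be prehomogeneous. If $m\geq 2$, we apply Proposition \ref{p.product}. We have $\dim B\geq\dim Z\geq r\geq 2$, so $h^0(F)<2N$ and the format is not reduced. Hence $G$ is simple.

Suppose that $Y$ is neither a projective space nor a quadric. By Lemma \ref{l.count}(1), $g\geq r(v-r+1)\geq 2(v-1)>v$. By Lemma \ref{l.E}, $Y$ has Picard number one, $v\geq 10$, $r\leq v-3$ and $g\leq 3v-3$. If $r\geq 4$ we get $4(v-3)\leq 3v-3$, which is false. So $r\leq 3$, and Lemma \ref{l.count}(2), with $B$ a point, gives $g\geq h^0(\sO(2))-5$. Cutting $Y$ successively by three general hyperplanes shows that
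$$h^0(\sO(2))\geq v+(v-1)+(v-2)+(v-3).$$
Hence $4v-11\leq 3v-3$, which is false too.

So $Y$ is a projective space or a quadric. The linear equations cut out $Y'=\BP^l$ or $\Q^l$, and the number of remaining equations is between $1$ and $l$. Let $d\geq 2$ be their least degree and $c$ its multiplicity. The projective automorphism group of $Y'$ must have an open orbit in $\Gr(c,H^0(Y',\sO(d)))$. For $Y'=\Q^l$ and any $l\geq 1$ this is impossible, as the Grassmannian has dimension at least $\binom{l+3}2-2>\binom{l+2}2$.

For $Y'=\BP^l$, the format $(\BP^l,\sO(d);c)$ is reduced because $c\leq l$. By Table 1, $(d,c,l)$ is $(2,1,l)$, $(3,1,1)$ or $(2,2,2)$. In the last two cases $c=l$, so there is no further equation. In the first case there is none either, by the above argument applied to $\Q^{l-1}$. This gives the three bundles of the statement.

Conversely, for these bundles we bring the linear equations to a standard form, and use $\Aut(E)$ to reduce the other equations modulo them. We are left with one of the three formats just found, so there is an open orbit.
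\end{proof}

\begin{proposition}\label{p.odd}
Under the assumptions of Proposition \ref{p.even}, $\Gamma$ has an open orbit in $H^0(Y,E)^*$ if and only if $Y=\BP^k$ and $E=\sO(1)^{\oplus r-1}\oplus\sO(2)$.
\end{proposition}

\begin{proof}
For this pair, $H^0(E)^*=V^{\oplus r-1}\oplus\Sym^2V$ with $V=\C^{k+1}$. The unipotent radical of $\Aut(E)$ adds to each of the $r-1$ vectors an arbitrary contraction of the quadratic component. So the elements with non-degenerate quadratic component form one orbit.

Conversely, assume that there is an open orbit. Write $Y=Y_1\times B$ with $N=v(Y_1)$ maximal. If $Y_1$ is linear, then $\dim B\geq\dim Z\geq r\geq 2$, and $h^0(F)\geq 2N$ since the format is reduced. Lemma \ref{l.half} then shows that
\begin{equation}\label{e.small}
N\leq r\leq\dim B\qquad\text{if $Y_1$ is linear.}
\end{equation}

Call a summand $L$ of $E$ {\em maximal} if it has no non-zero map to a summand which is not isomorphic to it. Choose a maximal $L$, in such a way that $Y_1$ is linear for $L$ only if it is linear for $E$. Let $c$ be its multiplicity. Then $L\not\simeq L_0$ and $c<r\leq\dim Y$, so $h^0(L)>2c$ by Lemma \ref{l.End}(2). The space $H^0(L^{\oplus c})^*$ is a quotient of $H^0(E)^*$ on which $\Gamma$ acts through $\GL_c\times G$. By Theorem \ref{t.SK}(2), the pair $(Y,L^{\oplus c})$ is prehomogeneous. We claim that $c=1$ and that $(Y,L)$ is one of
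\begin{equation}\label{e.three}
(\BP^k,\sO(2)),\qquad(\BP^2\times\BP^1,\sO(2,1)),\qquad(\BP^1\times\BP^1,\sO(2,1)).
\end{equation}
If the format of $(Y,L^{\oplus c})$ is reduced, the claim follows from Table 1, as $L\not\simeq L_0$ and $c<\dim Y$.

Otherwise some factor $Y_i=\BP^{n-1}$ is linear for $L$ and satisfies $2n^2>c\,h^0(L)$. We have $i\neq 1$, since otherwise \eqref{e.small} and Lemma \ref{l.End}(2) would give $h^0(L)\geq N(v(B)+\dim B)>2N^2$. From $n\leq N$ and $h^0(L)\geq v$ we get $c=1$ and $m=2$. So $L=L'\boxtimes\sO(1)$, with $L'$ non-minimal on $Y_1$ and $n\leq N<h^0(L')<2n$. One castling step leads to the reduced format $(Y_1,L';h^0(L')-n)$. By Table 1, either $L'=\sO(2)$ on $\BP^{N-1}$ and $n=\binom{N+1}2-1$, or $(N,n)$ is $(2,3)$ or $(3,4)$. As $n\leq N$, we must have $N=n=2$ and $L'=\sO(2)$. The claim is proved.

The first case of \eqref{e.three} is the desired one. In the other two, $(g,h^0(L))$ is $(11,12)$ or $(6,6)$. Suppose that there is another maximal summand $L''$, of multiplicity $c''$. Then $G$ has an open orbit in
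$$\Gr(1,H^0(L)^*)\times\Gr(c'',H^0(L'')^*).$$
This is impossible, since the two factors have dimensions at least $g-1$ and $5$. So $E=L\oplus L_0^{\oplus r-1}$ and the second factor of $Y$ is linear. As $2\leq r\leq\dim Z$, we get $Y=\BP^2\times\BP^1$ and $r=2$. But then $h^0(E)=18>16=\dim\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.orbit}]
By Theorem \ref{t.SK}(1), $(Y,E)$ is prehomogeneous if and only if there is an open orbit in the representation attached to the terminal format, where $H^0(Z,A)$ is replaced by its dual if the number of steps is odd. The first assertion and (a) follow from Theorem \ref{t.SK}. In the mixed case castling does not change $(Z,A)$, so (b) follows from Propositions \ref{p.even} and \ref{p.odd}.

For (c), let $n_1\geq\cdots\geq n_p\geq 2$ be the terminal entries, let $\Pi$ be their product, and put $D=h^0(A)\Pi$. Then $n_1^2\leq D/2$ and $\sum_{i\geq 2}n_i^2\leq n_1\sum_{i\geq 2}n_i\leq\Pi$. An open orbit therefore requires $D\leq g(Z)+\dim\End A+D/2+\Pi$, which is the stated bound.
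\end{proof}

\subsection{Fano complete intersections}

\begin{proof}[Proof of Theorem \ref{t.Fano}]
A balanced scroll is $\BP(\sO^{n-b}\oplus\sO(1)^b)$ with $0\leq b<n$. Its anticanonical degree on a minimal section is $2-b$, and it is Fano exactly when $b\leq 1$. This gives case (1).

Assume (2). By Theorem \ref{t.orbit} the pair is prehomogeneous, so Proposition \ref{p.product} applies. If $B=\BP^1$, then $F=\sO(1)$ and we are in case (1). If $\dim B\geq 2$, each $K_B^*\otimes F_j^*$ is ample. Kodaira vanishing gives $H^1(\sEnd F)=H^2(F^*)=0$, and $X$ is locally rigid by Proposition \ref{p.linear}.

Conversely, let $X$ be Fano and locally rigid, and not in case (1). With the notation of Proposition \ref{p.product}, we have $\dim B\geq 2$ and $r<N$, and the orbit of $s$ is open. It suffices to show that $K_Y^*\otimes\det E^*$ is ample. Indeed, $K_Z^*$ has degree at most $\dim Z+1$ on a line, so this gives $r\leq\dim Z$ unless $Z$ is a point, in which case $E$ is unmixed. It also excludes the last two bundles in Theorem \ref{t.orbit}(b). Hence (2) will follow from Theorem \ref{t.orbit}.

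Put $w=h^0(F)$ and suppose first that $w\geq 2N$. Then either $(Y,E)=(\BP^2\times\BP^2,\sO(1,1)^{\oplus 2})$, or $r=1$ and the format is in Table 1. In the latter case $E=L_0$, or $E=\sO(1,2)$ on $\BP^1\times\BP^2$. Ampleness holds in all these cases, since $K_Y^*$ has degree at least two on every line.

Now let $w<2N$. As $r<N$, we need $K_B^*\otimes\det F^*$ to have positive degree on each Schubert line $\ell\subset B$. It is enough to have
\begin{equation}\label{e.line}
h^0(\ell,F|_\ell)<N.
\end{equation}
For then the map $\C^N\to H^0(F|_\ell)$ given by $s$ has a kernel, so $X$ contains a curve $\{y\}\times\ell$, on which $K_X^*$ is positive.

Let $L$ be ample on $B$, of degree $d$ on $\ell$. Then $h^0(L)\geq 2(d+1)$ unless $(B,L)=(\BP^2,\sO(1))$. For Picard number at least two, this follows by keeping only the simple roots in Weyl's dimension formula. For Picard number one it follows from $h^0(L)\geq\binom{d+2}2$ if $d\geq 2$, and from $v(B)\geq 4$ if $d=1$. So for $B\neq\BP^2$ we have $h^0(F|_\ell)\leq w/2<N$.

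Finally let $B=\BP^2$. As $H^2(F^*)=0$, we have $F=\sO(1)^{\oplus a}\oplus\sO(2)^{\oplus b}$. There is nothing to prove if $a+2b\leq 2$, so let $a+2b\geq 3$. If \eqref{e.line} fails, then $w/2<N\leq 2a+3b$ with $w=3a+6b$. The inequality $h^0(E)\leq\dim\Gamma$ gives
$$(2a+3b)(a+3b)\leq N(w-N)\leq 7+a^2+3ab+b^2.$$
This means $(a+2b)(a+4b)\leq 7$, a contradiction.
\end{proof}

\subsection{Bundles of large rank}
We close with two remarks on the range $r>\dim Z$.

\begin{remark}
The list in Theorem \ref{t.orbit}(b) is no longer complete for $r=\dim Z+1$. Take $A=\sO(1)\oplus\sO(2)^{\oplus 2}$ on $\BP^2$. One castling step leads from the format $(\BP^2,A;14)$ to the representation $V\oplus(\Sym^2V)^{\oplus 2}$ with $V=\C^3$. General pencils of conics form one orbit, and the vector can be cleared as in Proposition \ref{p.odd}. So the general intersection of three divisors of degrees $(1,1),(1,2),(1,2)$ in $\BP^{13}\times\BP^2$ is locally rigid.
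\end{remark}

\begin{remark}\label{r.Markov}
Let $S$ be an exceptional bundle of rank at least two on $\BP^2$, that is, a stable bundle with $\Ext^1(S,S)=0$ \cite{DL}. After twisting and possibly dualizing, its slope satisfies $\frac12\leq\mu(S)<1$, so $H^0(S(-1))=H^2(S(-1))=0$. Dr\'ezet proved that $\Ext^q(S',S)=0$ for $q>0$ whenever $S'$ is exceptional with $\mu(S')\leq\mu(S)$ \cite{Dr}. Taking $S'=\sO$ and $S'=T_{\BP^2}(-1)$, Beilinson's theorem gives the well-known resolution
$$0\to\sO(-1)^{\oplus a}\oplus\sO(-2)^{\oplus b}\to\sO^N\to S\to 0.$$
Hence $\BP(S)$ is a complete intersection of ample divisors in $\BP^{N-1}\times\BP^2$, and $H^1(T_{\BP(S)})=0$ by the relative tangent sequence. So, up to twist and duality, all these bundles occur in Theorem \ref{t.main}(iii). Their ranks are the Markov numbers $2,5,13,29,\dots$ \cite{R}.
\end{remark}

\end{document}
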